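\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathsf m}
\newcommand{\rmin}{\underline r}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A Donsker Theorem for Multivariate L\'evy Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
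\maketitle

\begin{abstract}
A $d$-dimensional L\'evy process is observed at $n$ equidistant times with fixed spacing $\Delta$. We construct an estimator $\hat N_n$ of the tail integral $N$ of its L\'evy measure and prove a functional central limit theorem for $\sqrt n(\hat N_n-N)$, uniformly away from the coordinate hyperplanes. No assumption is made on the dependence between the coordinates. If the $j$-th marginal L\'evy density grows at most like $\alpha_j/|x|$ at the origin, it suffices, apart from mild marginal bounds, that $\Delta\max_j\alpha_j<1/2$ and $\Delta\sum_j\alpha_j<1$. For Gamma margins the rate $1/\sqrt n$ is attainable uniformly over all dependence structures if and only if these two inequalities hold. For $d=1$ we recover the limit theorem of Nickl and Rei\ss{} without their smoothness condition and with a moment of arbitrarily small order. The proof rests on negative moments of the characteristic function at a random frequency and on windowed empirical characteristic functions.

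\medskip
\noindent\textit{MSC 2020 subject classification}: Primary: 62G20; Secondary: 60F17, 60G51, 62H12.

\noindent\textit{Key words and phrases: uniform central limit theorem, tail integral, L\'evy copula, low-frequency observations, nonlinear inverse problem.}
\end{abstract}

\section{Introduction}

Donsker's theorem for the empirical distribution function holds in every dimension, however the coordinates of the observations depend on each other. Its counterpart for the jump measure $\nu$ of a discretely observed L\'evy process is more delicate, because an increment is a sum of many jumps and these have to be disentangled. For real-valued processes observed with a fixed spacing $\Delta$, Nickl and Rei\ss{} (2012) showed that the distribution function of $\nu$ can nevertheless be estimated with a Gaussian limit at rate $1/\sqrt n$, uniformly away from zero. They require a slowly decaying characteristic function, $2+\eps$ moments, a bounded density of $x\nu$, and decay of order $1/|u|$ of the Fourier transform of $x\nu$. For a Gamma process with shape parameter $\alpha$ their condition is $\Delta\alpha<1/2$.

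This article treats processes in $\R^d$. The object to be estimated is the tail integral of $\nu$, which describes the joint jumps and from which L\'evy copulas are built (Kallsen and Tankov, 2006). Natural examples have L\'evy measures that live on axes, lines or curves, so one would like a theorem whose hypotheses concern the individual coordinates only. We prove such a theorem and show that its range is exact. In dimension two, the univariate condition $\Delta\alpha_j<1/2$ for each coordinate is enough. From dimension three on, one further condition appears, namely $\Delta\sum_j\alpha_j<1$.

\medskip

The statistical analysis of low-frequency data goes back to the decompounding results of Buchmann and Gr\"ubel (2003) and to the spectral method of Belomestny and Rei\ss{} (2006) and Neumann and Rei\ss{} (2009). In dimension one, Trabs (2015) established the efficiency of the Nickl--Rei\ss{} estimator, and Coca (2018) obtained a Donsker theorem on the whole line for compound Poisson processes under a logarithmic moment condition. In the high-frequency regime $\Delta\to0$ there are Donsker theorems by Nickl, Rei\ss, S\"ohl and Trabs (2016) and, for bivariate tail integrals, by B\"ucher and Vetter (2013). The closest multivariate work at low frequency is that of Palmes (2014). Assuming more than eight moments and a Fourier decay condition on the joint L\'evy measure, he obtains a logarithmic rate for the tail integral of a general bivariate process with positive jumps. In the compound Poisson case with known intensity he obtains the rate $(\log n)^{10}/\sqrt n$ for the copula of the jumps. Steffen (2023) gives nonparametric rates for multivariate L\'evy densities. We know of no earlier limit theorem, or $1/\sqrt n$-rate, for multivariate tail integrals at low frequency and infinite activity.

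\medskip

Two difficulties arise in the proof. The first is to bound the variance of the linearised problem by marginal information. At each spatial scale we separate the jumps that are visible in one coordinate from those that are visible in several. The former spread out the law of the increments, while the latter are counted at least twice in $\sum_j\alpha_j$. The second difficulty is the nonlinearity. Frequencies up to order $\sqrt n$ matter, and our hypotheses provide no lower bound that keeps the characteristic function $\phi$ above the noise level there. We show that the frequencies at which $\phi$ is too small are rare, and at these frequencies we divide by the Fourier transform of a localised empirical measure. Localisation lowers the noise, and its effect on the signal can be undone by a Fourier multiplier of controlled norm.

From Nickl and Rei\ss{} (2012) we take the use of Fourier multipliers and of the identity $xP=\Delta(x\nu)\ast P$, of which we need a finite-difference version. Fitting a convolution equation with an estimated operator by minimising residuals is in the spirit of Rosenbaum and Tsybakov (2010). Bias reduction by products over independent subsamples is related to the higher-order corrections of Robins, Li, Tchetgen and van der Vaart (2008).

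Section \ref{sec:main} states the assumptions and results, and Section \ref{sec:disc} discusses them. Section \ref{sec:proof} proves the limit theorem and Section \ref{sec:lower} the lower bound.

\section{The Setting and Main Result}\label{sec:main}

Let $(L_t,\,t\ge0)$ be an $\R^d$-valued L\'evy process of finite variation, $d\ge1$. The increments $X_k=L_{k\Delta}-L_{(k-1)\Delta}$, $k=1,\dots,n$, are observed. They are i.i.d.\ with law $P$ and characteristic function
\[
\phi(u)=e^{\Delta\psi(u)},\qquad \psi(u)=\ii u\cdot\gamma+\int(e^{\ii u\cdot x}-1)\,\nu(dx).
\]
Both $\gamma$ and $\nu$ are unknown. We write $\F\mu(u)=\int e^{\ii u\cdot x}\mu(dx)$, $P_n$ for the empirical measure, $\phi_n=\F P_n$ and $[d]=\{1,\dots,d\}$. The L\'evy measure of the $j$-th coordinate is denoted by $\nu_j$. The target is
\[
N(t)=\nu(O_t),\qquad t\in T_\zeta=\{t\in\R^d:\min\nolimits_j|t_j|\ge\zeta\},\quad\zeta>0,
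\]
where $O_t$ is the product of the half-lines $[t_j,\infty)$ if $t_j>0$ and $(-\infty,t_j]$ if $t_j<0$.

\begin{assumption}\label{ass}
For every $j\in[d]$:
\begin{enumerate}
\item $\int_{|x|>1}|x|^p\,\nu_j(dx)<\infty$ for some $p\in(0,1]$;
\item $\nu_j(dx)=k_j(x)|x|^{-1}dx$ with a bounded function $k_j$.
\end{enumerate}
Moreover, with $\alpha_j=\limsup_{x\downarrow0}k_j(x)+\limsup_{x\downarrow0}k_j(-x)$,
\begin{enumerate}
\item[(c)] $\Delta\max_j\alpha_j<1/2$ and $\Delta\sum_j\alpha_j<1$.
\end{enumerate}
If $d=1$, condition (c) may be replaced by
\begin{enumerate}
\item[(c$'$)] $(1+|u|)^{-1+\eps_0}/\phi(u)\in L^2(\R)$ for some $\eps_0\in(0,1/2)$.
\end{enumerate}
\end{assumption}

To remove the singularity of $\nu$ we use the weight
\[
w(x)=\prod_{j=1}^dw_0(x_j),\qquad w_0(x)=1-\frac{2(1-\cos x)}{x^2},
\]
and estimate the finite measure $\theta=w\nu$. Let $\varpi$ be the law of $d$ independent variables with density $(1-|v|)_+$. For $I\subseteq[d]$, let $v_I$ be the vector $v$ with the coordinates outside $I$ set to zero. The operator
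\[
\mathcal Lg(u)=\int\sum_{I\subseteq[d]}(-1)^{|I|}g(u+v_I)\,\varpi(dv)
\]
satisfies $\mathcal L\F\mu=\F[w\mu]$ for finite measures $\mu$, and $\mathcal L\psi=\F\theta$.

Fix an even Schwartz function $K$ on $\R$ with $\one_{[-1/2,1/2]}\le\F K\le\one_{[-1,1]}$. Write $K_h=h^{-1}K(\cdot/h)$, and use the same symbol for its $d$-fold tensor power. Put $l_n=\lceil\sqrt{\log n}\,\rceil$ and $h=2^{-l_n}$. If $\phi_n$ has no zero in $[-2/h,2/h]^d$, take its distinguished logarithm there and define $\check\theta_n$ by
\[
\F\check\theta_n=\Delta^{-1}\,\F K_h\;\mathcal L\log\phi_n .
\]
Otherwise put $\check\theta_n=0$. The bandwidth $h$ is far too large for the bias of $\check\theta_n$ to be negligible. The missing frequencies are supplied by a pilot estimator $\tilde\theta_n$, constructed in Section \ref{sec:constr}. We set
\begin{equation}\label{eq:est}
\hat\theta_n=\check\theta_n+\tilde\theta_n-K_h\ast\tilde\theta_n,\qquad \hat N_n(t)=\Re\int_{O_t}\frac{\hat\theta_n(dx)}{w(x)}.
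\end{equation}
This estimator uses only the data and $\Delta$.

The limit involves the deconvolved indicator $\F^{-1}[1/\phi(-\cdot)]\ast\one_{O_t}$, which we define as follows. For a finite complex measure $\mu$, let $\exp(\mu)=\sum_{q\ge0}\mu^{\ast q}/q!$. For each $u\in\R^d$,
\begin{equation}\label{eq:Su}
e^{\ii u\cdot x}P=S_u\ast P,\qquad S_u=e^{\ii\Delta u\cdot\gamma}\exp\big(\Delta(e^{\ii u\cdot x}-1)\nu\big).
\end{equation}
There is at most one function $\eta_t\in L^2(P)$ such that
\begin{equation}\label{eq:eta}
\int\eta_t(x)e^{\ii u\cdot x}P(dx)=S_u(O_t)\qquad\text{for all }u\in\R^d .
\end{equation}
It is centred, since $S_0=\delta_0$. With a band-limited Schwartz function $g$ in place of $\one_{O_t}$, the solution of \eqref{eq:eta} is $\F^{-1}[\F g/\phi(-\cdot)]$, by Parseval's formula.

\begin{theorem}\label{thm:main}
Grant Assumption \ref{ass} and let $\zeta>0$. Then $\eta_t$ exists for all $t\in T_\zeta$, and as $n\to\infty$
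\[
\sqrt n\,(\hat N_n-N)\to^{\mathcal L}\mathbb G\quad\text{in }\ell^\infty(T_\zeta),
\]
where $\mathbb G$ is a tight centred Gaussian variable with covariance $\Sigma_{t,s}=\Delta^{-2}\int\eta_t\eta_s\,dP$. Moreover, the bound $\sup_{T_\zeta}|\hat N_n-N|=O_P(n^{-1/2})$ holds uniformly over all L\'evy processes whose coordinates have the same laws as those of $L$.
\end{theorem}

Neither inequality in Assumption \ref{ass}(c) can be relaxed, not even to equality, and not even when the laws of the coordinates are known.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $0<\zeta\le1$. Let $\mathcal C$ be the class of all L\'evy processes whose $j$-th coordinate is a Gamma process with L\'evy density $\alpha_jx^{-1}e^{-\lambda_jx}\one_{x>0}$, for given $\alpha_j,\lambda_j>0$. If $\Delta\max_j\alpha_j\ge1/2$ or $\Delta\sum_j\alpha_j\ge1$, then for some $c>0$
\[
\liminf_{n\to\infty}\ \inf_{\tilde N_n}\ \sup_{\mathcal C}\ \Pr\Big(\sup_{T_\zeta}|\tilde N_n-N|\ge c\sqrt{\log n/n}\Big)>0,
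\]
the infimum being over all estimators. Hence the rate $1/\sqrt n$ is attainable uniformly over $\mathcal C$ if and only if Assumption \ref{ass}(c) holds.
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{The regularity conditions}

For $d=1$, conditions (a), (b) and (c$'$) follow from Assumption 1 of Nickl and Rei\ss{} (2012). Theorem \ref{thm:main} therefore covers every process in their theorem, with a different estimator. Their condition $|\F[x\nu](u)|\lesssim(1+|u|)^{-1}$ is dropped, and their $2+\eps$ moments are replaced by a moment of any positive order. Some bound on $\nu$ away from the origin is needed, as their example of a Gamma plus a Poisson process shows.

The index $\alpha_j$ governs the polynomial decay of the marginal characteristic function; see Trabs (2014). If $d\le2$, the first inequality in (c) implies the second. The origin of the second can be seen in the proof of Theorem \ref{thm:lower}. There the small jumps are independent, while the large jumps lie in a tube of width $r$ around the diagonal. A cube of side $r$ in this tube has $\nu$-mass of order $r$. A rearrangement of its mass that preserves the margins can be detected only through increments whose small jumps stay below $r$ in every coordinate, and this has probability of order $r^{\Delta\sum_j\alpha_j}$. The squared size $r^2$ of the perturbation is thus to be compared with the information $r^{1+\Delta\sum_j\alpha_j}$.

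\subsection{Examples}

\begin{description}
\item[Compound Poisson processes.] If $(1+|x|)\nu_j$ has a bounded density for each $j$, then $\alpha_j=0$. Under (a), the theorem applies for every $\Delta$ and every intensity. The joint law of the jumps may be singular.
\item[Gamma margins.] Gamma processes coupled by an arbitrary L\'evy copula are covered when (c) holds. With a common shape parameter $\alpha$ the condition is $\Delta\alpha<\min(1/2,1/d)$.
\item[Self-decomposable margins.] Here $k_j$ is monotone on each half-line and $\alpha_j=k_j(0+)+k_j(0-)$. Condition (b) holds as soon as $\alpha_j<\infty$. This includes multivariate variance Gamma processes.
\end{description}

\subsection{Extensions and perspectives}

Assumption \ref{ass} passes to sub-vectors of $L$, so all lower-dimensional margins of the tail integral are covered too. Theorem \ref{thm:lower} concerns the least favourable dependence structures. For a particular known structure, such as identical coordinates, the condition on $\sum_j\alpha_j$ can be unnecessary. We do not address efficiency for $d\ge2$, nor the behaviour as $\zeta\to0$. The pilot estimator is defined by convex programmes with very many constraints, and we make no claim that it is practical.

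\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Replacing $(\gamma,\nu)$ by $(\Delta\gamma,\Delta\nu)$, we take $\Delta=1$, and $n$ is assumed large. The constants $c,C$ and those in $\lesssim$, $O$ and $O_P$ depend only on $d$, $K$ and the laws of the coordinates of $L$. We write $\bar s=\min(s,1)$. Assumption \ref{ass}(a,b) gives $\int|x|^pP(dx)\lesssim1$ and, for $s>0$,
\begin{equation}\label{eq:basic}
\int_{|x|\le s}|x|\,\nu_j(dx)\lesssim s,\qquad \nu_j(|x|>s)\lesssim1+\log(1/\bar s),\qquad\int_{|x|>s}\frac{k_j(x)^2}{x^2}\,dx\lesssim\frac1s .
\end{equation}

Under (c), fix $a_j>\alpha_j$ with $\max_ja_j<1/2$ and $A=\sum_ja_j<1$, and label the coordinates so that $a_1=\max_ja_j$. Then $\nu_j$ is at most $\nu_j^0$ plus a finite measure, where $\nu_j^0$ has density $a_j^\pm/|x|$ on $\{0<\pm x\le1\}$ and $a_j^++a_j^-=a_j$. In particular
\begin{equation}\label{eq:mass}
\nu_j(s<|x|\le s')\le a_j\log(\bar s'/\bar s)+C,\qquad0<s\le s'\le\infty .
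\end{equation}
Put $\kappa=1/(1+A)$ under (c) and $\kappa=1/(2-\eps_0)$ under (c$'$), so that $1/2<\kappa<1$. Throughout, $\eps\in(0,1/4]$ is a sufficiently small constant with $\kappa(1-\eps)\ge1/2$.

The total variation norm of a complex measure $W$ is $\norm W$. For $J\subseteq[d]$, let $\norm W_J$ be the maximum of $\norm W$ and of the essential suprema of the densities of the $j$-th marginals of $|W|$, $j\in J$; it is infinite if one of these densities does not exist. Then
\begin{equation}\label{eq:alg}
\norm{W\ast W'}_{J\cup J'}\le\norm W_J\norm{W'}_{J'} .
\end{equation}
Two measures \emph{agree on} a set if their Fourier transforms coincide there. We begin with two auxiliary lemmas.

\begin{lemma}\label{lem:mult}
Let $J\subseteq[d]$, $r_j>0$ for $j\in J$, and $0\le\mu\le\nu$. On $\{u:|u_j|\le2/r_j,\,j\in J\}$ the function $\int(e^{\ii u\cdot x}-e^{\ii u\cdot x_{J^c}})\mu(dx)$ is the Fourier transform of a signed measure of norm $\lesssim\sum_{j\in J}\int\min(1,|x_j|/r_j)\,\mu(dx)$.
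\end{lemma}

\begin{proof}
Convolve $\delta_x-\delta_{x_{J^c}}$ with $K_{r_j/4}$ in each variable $j\in J$. The result has norm $\lesssim\sum_{j\in J}\min(1,|x_j|/r_j)$. Integrate with respect to $\mu$.
\end{proof}

Exponentiating and using \eqref{eq:basic}, we obtain signed measures $Q_l$, $l\ge0$, and $\m_J$ with
\begin{align}
\F Q_l&=1/\phi\ \text{ on }[-2^{l+1},2^{l+1}]^d,&\norm{Q_l}&\lesssim2^{Cl},\label{eq:Ql}\\
\F\m_J(u)&=\phi(u_J)/\phi(u)\ \text{ if }|u_j|\le2\text{ for all }j\notin J,&\norm{\m_J}&\lesssim1.\label{eq:mJ}
\end{align}

For $v\in[-1,1]^d$ and $J\subseteq[d]$ put $\omega_J(x)=\prod_{j\in J}(e^{\ii v_j(x_j-\gamma_j)}-1)$. For $J\ne\varnothing$ put $c_J=\prod_{j\in J}(e^{\ii v_jx_j}-1)\,\nu$. For a family $Y=(Y_J)_{J\neq\varnothing}$ with $\norm{Y_J}_J\le2^{-d-1}$ define
\[
\Phi(Y)=\sum_{q\ge1}\frac{(-1)^{q-1}}q\sum_{J_1\cup\dots\cup J_q=[d]}Y_{J_1}\ast\dots\ast Y_{J_q},
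\]
where all $J_i$ are non-empty. By \eqref{eq:alg}, $\norm{\Phi(Y)}_{[d]}\le1$. For two such families, telescoping gives
\begin{equation}\label{eq:Lip}
\Phi(Y')-\Phi(Y)=\sum_{J\ne\varnothing}(Y'_J-Y_J)\ast W_J\quad\text{with }\norm{W_J}_{J^c}\le2 .
\end{equation}

\begin{lemma}\label{lem:diff}
\mbox{}
\begin{enumerate}
\item We have $\omega_JP=Y_J\ast P$, where $Y_\varnothing=\delta_0$ and $\norm{Y_J}_J\lesssim|v|^p$ for $J\ne\varnothing$. If $|v|$ is small enough, then $c_{[d]}=\Phi(Y)$.
\item There are measures $Z_J$ with $\norm{Z_J}_{J^c}\lesssim1$ such that for all $u,x$
\[
\sum_{I\subseteq[d]}(-1)^{d-|I|}\frac{e^{\ii(u+v_I)\cdot x}}{\phi(u+v_I)}=\frac{e^{\ii u\cdot x}}{\phi(u)}\sum_{J\subseteq[d]}\omega_J(x)\F Z_J(u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Assumption \ref{ass}(a,b), $\norm{c_J}_J\lesssim|v|^p$. Put $c^I=\sum_{\varnothing\ne J\subseteq I}c_J=(e^{\ii v_I\cdot x}-1)\nu$. Then
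\begin{equation}\label{eq:shift}
\phi(u+v_I)=e^{\ii v_I\cdot\gamma}\phi(u)\exp(\F c^I(u)),\qquad e^{\ii v_I\cdot(x-\gamma)}=\sum_{J\subseteq I}\omega_J(x).
\end{equation}
Hence (a) holds with $Y_J=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\exp(c^I)$. When the exponentials are expanded, only the products $c_{J_1}\ast\dots\ast c_{J_q}$ with $\bigcup_i J_i=J$ survive the alternating sum, so \eqref{eq:alg} gives the bound on $Y_J$. Conversely, $\exp(c^I)=\delta_0+\sum_{\varnothing\ne J\subseteq I}Y_J$. For small $|v|$ we may take logarithms by the power series, and the same cancellation turns $c_{[d]}=\sum_I(-1)^{d-|I|}c^I$ into $\Phi(Y)$.

By \eqref{eq:shift}, (b) holds with $Z_J=\sum_{I\supseteq J}(-1)^{d-|I|}\exp(-c^I)$. Here only products with $\bigcup_iJ_i\supseteq J^c$ survive.
\end{proof}

\subsection{The Deconvolution Operator at a Fixed Scale}

Fix $r\in\{2^l:l\in\mathbb Z\}^d$, and write $\rmin=\min_j\bar r_j$ and $\ell_j=\log(1/\bar r_j)$. Let $U$ be uniformly distributed on the box $B_r=\prod_j[-1/r_j,1/r_j]$. For a function $b$ on $B_r$ put
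\[
\norm b_2=(\E_U|b(U)|^2)^{1/2},\qquad f_b(x)=\E_U[b(U)e^{\ii U\cdot x}].
\]
Then $|f_b|\le\norm b_2$ and $\int|f_b|^2dx=\pi^d\norm b_2^2\prod_jr_j$. Let $D_r=\bigotimes_j(K_{r_j}-K_{2r_j})$. For every finite measure $\mu$, Fourier inversion gives
\begin{equation}\label{eq:br}
(D_r\ast\mu)((-\infty,t])=\E_U\big[b_r(U)e^{-\ii U\cdot t}\F\mu(U)\big],\qquad b_r(u)=\prod_j\frac{\F K(r_ju_j)-\F K(2r_ju_j)}{-\ii\pi r_ju_j}.
\end{equation}
Here $|b_r|\lesssim1$, and $b_r$ is supported in $B_r^\circ=\{u\in B_r:|u_j|\ge1/(4r_j)\text{ for all }j\}$.

Call the coordinate $j$ of a jump $x$ \emph{large} if $|x_j|>r_j$. Let $\Lambda_k$ be the $\nu$-mass of the jumps whose only large coordinate is $k$, and $\Lambda_0$ that of the jumps with at least two large coordinates. Put $\Lambda=\sum_{k=0}^d\Lambda_k$. Under (c),
\begin{equation}\label{eq:twice}
\Lambda+\Lambda_0\le\sum_j\nu(|x_j|>r_j)\le\sum_ja_j\ell_j+C .
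\end{equation}
By \eqref{eq:basic}, deleting coordinates that are not large from the phase of an integral $\int e^{\ii u\cdot x}d\mu$, with $\mu\le\nu$ and $u\in B_r$, changes the integral by $O(1)$. We use this repeatedly.

\subsubsection{Oscillation of the exponent}

\begin{lemma}\label{lem:osc}
Assume (c).
\begin{enumerate}
\item Let $s>0$. Let $V$ be a real random variable with density at most $s$, and let $\sigma$ be a complex measure on $\R$ with $|\sigma|\le\one_{|x|>s}\nu_j$. There is a function $\iota:\R\to\mathbb N_0$ with $\Pr(\iota(V)>i)\lesssim2^{-i}$ such that $|\F\sigma|\le a_j\iota\log2+C$ and, if $\sigma\ge0$,
\[
-\Re\F\sigma\le\frac{a_j}\pi\,\iota\log2+C .
\]
In particular $\E\exp(2|\F\sigma(V)|)\lesssim1$.
\item If $0\le\mu\le\nu$ is concentrated on jumps that have a large coordinate in $J$, then
\[
\E_U\big[\exp(2|\F\mu(U)|)\,\big|\,U_j,\ j\notin J\big]\lesssim1 .
\]
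\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma_i=\one_{|x|>2^is}\sigma$, and let $\iota(u)$ be the least $i\ge0$ with $|\F\sigma_i(u)|\le1$. By Plancherel's formula and \eqref{eq:basic},
\begin{equation}\label{eq:planch}
\Pr(\iota(V)>i)\le\E|\F\sigma_i(V)|^2\lesssim s\,(2^is)^{-1}=2^{-i}.
\end{equation}
The contribution of $s<|x|\le2^\iota s$ to $|\F\sigma|$ is bounded by \eqref{eq:mass}. If $\sigma\ge0$, its contribution to $-\Re\F\sigma(u)$ is at most $C+a_j\int_s^{2^\iota s}(\cos ux)_-\,dx/x$. The periodic function $(\cos x)_-$ vanishes near zero and has mean $1/\pi$, so this integral is at most $\pi^{-1}\iota\log2+C$. The last claim follows from $2a_j<1$.

(b) Write $\mu=\sum_{j\in J}\mu_j$, where $\mu_j$ carries the jumps whose last large coordinate in $J$ is $j$. Up to $O(1)$, we may delete from the phase of $\F\mu_j$ the coordinates $j'\in J$ with $j'>j$. The resulting function does not depend on these $u_{j'}$. As a function of $u_j$, it is the Fourier transform of a measure as in (a) with $s=r_j$. Now integrate over $U_j$, $j\in J$, in decreasing order of $j$.
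\end{proof}

\subsubsection{The variance bound}

\begin{proposition}\label{prop:var}
There are numbers $M_r$ and $\Xi_r$, with $\Xi_r=e^{2\Lambda}$ under (c), such that
\begin{equation}\label{eq:var}
\int|f_b|^2\,d(W\ast P)\lesssim M_r\norm b_2^2\qquad\text{whenever }W\ge0,\ \norm W_{[d]}\le1,
\end{equation}
and
\[
\norm{1/\phi}_2^2\lesssim\Xi_r,\qquad M_r\Xi_r\lesssim\rmin^{2\eps},\qquad M_r\gtrsim1/n\ \text{ if }\rmin\ge n^{-\kappa}.
\]
\end{proposition}

\begin{proof}
Under (c$'$) take $M_r=\bar r$ and $\Xi_r=\bar r^{-1+2\eps_0}$. The measure $W\ast P$ has mass and density at most one, and the claims are immediate.

Assume (c). Let $j_1,j_2$ be the indices of the smallest and second smallest $r_j$, and put
\[
M_r=(\bar r_{j_1}\bar r_{j_2})^{1/2}\exp\Big(-\sum_{k=1}^d\Lambda_k\Big).
\]
If $d=1$, read $\bar r_{j_2}=1$ and omit the coordinate $j_2$ below. We have $-\log|\phi|=\Lambda-\Re\F\mu+O(1)$ on $B_r$, where $\mu$ carries the jumps with a large coordinate. So Lemma \ref{lem:osc}(b) gives $\norm{1/\phi}_2^2\lesssim e^{2\Lambda}$. By \eqref{eq:twice},
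\[
M_re^{2\Lambda}=(\bar r_{j_1}\bar r_{j_2})^{1/2}e^{\Lambda+\Lambda_0}\lesssim(\bar r_{j_1}/\bar r_{j_2})^{1/2-a_{j_1}}\,\bar r_{j_2}^{\,1-A}\le\rmin^{2\eps}.
\]
Also $M_r\gtrsim\rmin^{1+A}$, which is at least $1/n$ if $\rmin\ge n^{-\kappa}$.

It remains to prove \eqref{eq:var}. Let $P_k$ be the compound Poisson law on $\R$ generated by the $k$-th coordinates of the jumps whose only large coordinate is $k$. Put $q_k=P_k\ast K_{r_k/4}$. By Lemma \ref{lem:osc}(a),
\[
\norm{q_k}_\infty\lesssim r_k^{-1}e^{-\Lambda_k},\qquad\int q_k^2\,dx\lesssim r_k^{-1}e^{-2\Lambda_k}.
\]
Apply Lemma \ref{lem:mult}, with $J=[d]\setminus\{k\}$, to each of these classes of jumps. It shows that $P$ agrees on $2B_r$ with $\m\ast\bigotimes_kq_k$ for some $\m$ with $\norm\m\lesssim1$; the drift and all other jumps are absorbed in $\m$. The spectrum of $|f_b|^2$ lies in $2B_r$. With $W'=W\ast|\m|$, the left side of \eqref{eq:var} is therefore at most
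\[
\int|f_b|^2dx\ \sup_x\int\prod_k|q_k(x_k-y_k)|\,W'(dy).
\]
Since $\norm{W'}_{[d]}\lesssim1$, both bounds on $q_k$ can be used, and $\int q_k(x_k-y_k)^2W'(dy)\lesssim\bar r_kr_k^{-2}e^{-2\Lambda_k}$. Use the Cauchy--Schwarz inequality for the factors $k=j_1,j_2$ and the supremum norm for the others. The supremum over $x$ is then $\lesssim M_r\prod_kr_k^{-1}$.
\end{proof}

\subsubsection{The critical frequencies}

Assume (c) for the next two lemmas. For $r_1\le s\le1/2$ let $\nu^s=\one_{|x_1|\le s}\nu$, and let $\phi^s$ be the characteristic function belonging to $(\gamma,\nu^s)$. Put $\Theta(s)=\nu(|x_1|>s)$, and let $\Theta_0(s)$ be the mass of the jumps with $|x_1|>s$ that have a second large coordinate. We also admit $s=1$, with the convention $\nu^1=\nu$ and $\Theta(1)=\Theta_0(1)=0$. Finally let
\[
\Lambda^*(s)=\sum_ja_j\ell_j-a_1\log(1/s)-\Theta_0(s).
\]

\begin{lemma}\label{lem:neg}
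$\E_U|\phi^s(U)|^{-4}\lesssim e^{2\Lambda-2\Theta(s)+2\Lambda^*(s)}$ and $\E_U|\phi^s(U)|^{-3/a_1}\lesssim e^{3\Lambda^*(s)/a_1}$.
\end{lemma}

\begin{proof}
Define $\Lambda^s$ and $\Lambda_0^s$ from $\nu^s$ in the same way as $\Lambda$ and $\Lambda_0$ from $\nu$. Then $\Lambda^s=\Lambda-\Theta(s)$. In the sum in \eqref{eq:twice}, written for $\nu^s$, the term $j=1$ is at most $a_1\ell_1-a_1\log(1/s)+C$, and the other terms together have decreased by at least $\Theta_0(s)$. Hence $\Lambda^s+\Lambda^s_0\le\Lambda^*(s)+C$.

Let $\xi_k(u_k)=-\int\cos(u_kx_k)\,d\nu^s$, taken over the jumps whose only large coordinate is $k$. Let $\xi_0(u)=-\int\cos(u\cdot x)\,d\nu^s$, taken over those with at least two large coordinates. On $B_r$,
\[
-\log|\phi^s|=\Lambda^s+\xi_0+\sum_{k=1}^d\xi_k+O(1),\qquad\xi_0\le\Lambda_0^s,\qquad\xi_k\le\frac{a_k}\pi\,\iota_k(u_k)\log2+C,
\]
with $\iota_k$ from Lemma \ref{lem:osc}(a). The variables $\iota_k(U_k)$ are independent, and $\E_U2^{3\iota_k/\pi}\lesssim1$ because $3<\pi$. This gives the second bound.

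For the first, it suffices to show that $\E_U\exp(2\xi_0+4\sum_{j\ge1}\xi_j)\lesssim1$. If $k$ maximises $\iota_k$, then $2\xi_k+2\sum_{j\ge1}\xi_j\le(3/\pi)\iota_k\log2+C$, since $2a_k+2A<3$. Thus
\[
\exp\Big(2\xi_0+4\sum_{j\ge1}\xi_j\Big)\lesssim\sum_{k=1}^d2^{3\iota_k/\pi}\exp\Big(2\xi_0+2\sum_{j\ge1,\,j\ne k}\xi_j\Big).
\]
Every jump entering the last exponent has a large coordinate other than $k$. By Lemma \ref{lem:osc}(b), the exponential has bounded conditional expectation given $U_k$.
\end{proof}

For $z\in\mathbb Z$ put $\chi_{s,z}(x)=K(x_1/s-z)$ and $\phi_{s,z}=\F[\chi_{s,z}P]$.

\begin{lemma}\label{lem:win}
There is a constant $C_0$ such that for $r_1\le s\le1/2$:
\begin{enumerate}
\item $\int\chi_{s,z}^2\,dP\lesssim e^{-\Theta(s)}$;
\item on $B_r^\circ$ we have $\phi_{s,z}=\phi\,\F\m$ for a measure $\m$ with $\norm\m\lesssim e^{\Theta_0(s)}s^{-a_1/2}$;
\item $\max_{|z-\gamma_1/s|\le C_0}|\phi_{s,z}(u)|\gtrsim e^{-\Theta(s)}|\phi^s(u)|$ for every $u$.
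\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=\nu-\nu^s$ and $\mathcal E=\exp(\mu)$, so that $\phi=e^{-\Theta}\phi^s\,\F\mathcal E$. Let $V$ be uniform on $[-1/s,1/s]$. Majorise $\one_{[-1,1]}$ by an integrable function with spectrum in $[-1,1]$. Lemma \ref{lem:osc}(a) then gives
\begin{equation}\label{eq:conc}
\sup_y\mathcal E(|x_1-y|\le s)\lesssim\E\exp|\F\mu(V\mathbf e_1)|\lesssim1,
\end{equation}
where $\mathbf e_1$ is the first unit vector. As $P$ is the convolution of $e^{-\Theta}\mathcal E$ with a probability measure, (a) follows.

Inserting the Fourier integral of $K$, we find $\phi_{s,z}=e^{-\Theta}\phi^s\,\widehat G_z$, where
\begin{align*}
\widehat G_z(u)&=\frac1{2\pi}\int\F K(v)e^{-\ii v(z-\gamma_1/s)}G(u,v)\,dv,\\
G(u,v)&=\exp\Big(\int e^{\ii u\cdot x}(e^{\ii vx_1/s}-1)\,\nu^s(dx)+\int e^{\ii u\cdot x}e^{\ii vx_1/s}\mu(dx)\Big).
\end{align*}
By \eqref{eq:basic}, the measure $\mathcal S(v)=\exp((e^{\ii vx_1/s}-1)\nu^s)$ and its first two derivatives in $v$ have bounded norms for $|v|\le1$. So $R(y)=(2\pi)^{-1}\int\F K(v)e^{\ii vy}\mathcal S(v)\,dv$ satisfies $\norm{R(y)}\lesssim(1+|y|)^{-2}$. The function $\widehat G_z$ is the Fourier transform of the measure
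\[
\int\delta_x\ast R\big((x_1+\gamma_1)/s-z\big)\,\mathcal E(dx),
\]
whose norm is $\lesssim1$ by \eqref{eq:conc}. In particular $|\widehat G_z|\lesssim1$.

(b) Since $\phi_{s,z}/\phi=\widehat G_z\exp(-\F\mu)$, it suffices to find a measure of norm at most $\Theta_0+\frac12a_1\log(1/s)+C$ that agrees with $\mu$ on $B_r^\circ$. The jumps with a second large coordinate contribute $\Theta_0$. By Lemma \ref{lem:mult}, the remaining part of $\mu$ may be replaced by its projection $\sigma$ on the first axis, at a cost $O(1)$. Up to a measure of bounded mass, $0\le\sigma\le\sigma^0:=\one_{|x|>s}\nu_1^0$. Hence
\[
\norm{\sigma-\tfrac12\sigma^0}\le\tfrac12\norm{\sigma^0}+C=\tfrac12a_1\log(1/s)+C .
\]
Finally, $\sigma^0$ agrees on $\{|u_1|\ge1/(4r_1)\}$ with $\sigma^0-\sigma^0\ast K_{4r_1}$. This measure has norm $\lesssim r_1/s\le1$, because the density of $\sigma^0$ has variation $\lesssim1/s$.

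(c) Fix $u$, and define $G_i$ like $G$ with $\mu$ restricted to $|x_1|\le2^is$. Then $G/G_i=\exp(\F\sigma_i(v/s))$ for a measure $\sigma_i$ with $|\sigma_i|\le\one_{|x|>2^is}\nu_1$. By $|e^y-1|\le|y|e^{|y|}$, \eqref{eq:planch} and Lemma \ref{lem:osc}(a), we have $\int_{-1}^1|G/G_i-1|\,dv\lesssim2^{-i/2}$. We can thus fix $i$, independently of $u$ and $s$, such that $|\int(\F K)^2G/G_i\,dv|\gtrsim1$.

Write $\gamma_1/s=z_0+y$ with $z_0\in\mathbb Z$ and $y\in[0,1)$. The $(z-z_0)$-th Fourier coefficient of $\F K(v)e^{\ii vy}G(u,v)$ on $[-\pi,\pi]$ is $\widehat G_z(u)$. The function $\F K(v)e^{-\ii vy}/G_i(u,v)$ has bounded $C^2$-norm in $v$, since $i$ is fixed. Parseval's identity yields
\[
1\lesssim\sum_z|\widehat G_z(u)|\,(1+|z-z_0|)^{-2}.
\]
As $|\widehat G_z|\lesssim1$, the terms with $|z-\gamma_1/s|>C_0$ can be discarded if $C_0$ is large.
\end{proof}

A \emph{window} is either the constant $1$ or a function $K(x_j/s-z)$ with $j\in[d]$, $s\in[1/n,1/2]$ a power of two, and $z\in\mathbb Z$, $|z|\le n^2$. A \emph{plan} is a list of at most $(\log n)^2$ pairs $(\chi_i,\tau_i)$, each consisting of a window and a threshold $\tau_i\in[1/n,1]$ that is a power of two. There are at most $\exp(C(\log n)^3)$ plans. Given a plan and approximations $\hat\phi_i$ of $\phi_i=\F[\chi_iP]$, put
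\begin{equation}\label{eq:cells}
\mathcal C_i=\{u\in B_r^\circ:|\hat\phi_i(u)|>\tau_i\text{ and }|\hat\phi_{i'}(u)|\le\tau_{i'}\text{ for all }i'<i\},\qquad\mathcal C_\infty=B_r^\circ\setminus\bigcup_i\mathcal C_i .
\end{equation}

\begin{proposition}\label{prop:plan}
Let $\rmin\ge n^{-\kappa}$. There are a plan and measures $\m_i$ such that $\phi_i=\phi\,\F\m_i$ on $B_r^\circ$ and
\begin{equation}\label{eq:tau}
\tau_i\gtrsim n^{-3/4}+(\log n)^2n^{-1/2}\Big(\int\chi_i^2\,dP\Big)^{1/2},
\end{equation}
and such that, whenever $|\hat\phi_i-\phi_i|\le\tau_i/4$ on $B_r$ for all $i$,
\[
(1+\norm{\m_i})^2\,\norm{\one_{\mathcal C_i}/\hat\phi_i}_2^2\lesssim(\log n)^4\,\Xi_r,\qquad\Pr(U\in\mathcal C_\infty)\lesssim(\log n)^Cn^{-3/4}.
\]
\end{proposition}

\begin{proof}
The plan starts with $\chi_1=1$, $\m_1=\delta_0$ and $\tau_1\asymp(\log n)^2n^{-1/2}$. On $\mathcal C_1$ we have $|\phi|\le\frac54|\hat\phi_1|$, so Proposition \ref{prop:var} gives the bound for $i=1$.

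Under (c$'$) the plan ends here. Indeed, \eqref{eq:shift} gives $|\phi(u+v)|\asymp|\phi(u)|$ for $|v|\le1$, so (c$'$) implies $|\phi(u)|\gtrsim(1+|u|)^{-1+\eps_0}$. As $\kappa(1-\eps_0)<1/2$, the set $\mathcal C_\infty$ is empty.

Under (c), continue for $s=1/2,1/4,\dots,r_1$ (there is no such $s$ if $r_1\ge1$) with the windows $\chi_{s,z}$, $|z-\gamma_1/s|\le C_0$. Use the thresholds $\tau(s)\asymp(\log n)^2n^{-1/2}e^{-\Theta(s)/2}$, where $\tau(1)=\tau_1$. Lemma \ref{lem:win}(a,b) and $e^{\Theta(s)}\lesssim s^{-a_1}\le n^{1/2}$ give \eqref{eq:tau} and the measures $\m_i$. By Lemma \ref{lem:win}(c), a frequency that remains unassigned after scale $s$ belongs to
\[
\mathcal B(s)=\{u\in B_r:|\phi^s(u)|\le C\tau(s)e^{\Theta(s)}\}.
\]

Let $\chi_i$ be a window of scale $s$. Then $\mathcal C_i\subseteq\mathcal B(2s)$, and $\Theta$, $\Theta_0$ change by $O(1)$ between $s$ and $2s$. Since $\sum_ja_j\ell_j\le\kappa A\log n\le\frac12\log n$, we have $e^{2\Lambda^*(s)}\le ns^{2a_1}e^{-2\Theta_0}$. Markov's inequality and the first bound in Lemma \ref{lem:neg} now give
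\begin{align*}
(1+\norm{\m_i})^2\,\tau(s)^{-2}\Pr(U\in\mathcal B(2s))&\lesssim e^{2\Theta_0}s^{-a_1}\,\tau(s)^2\,e^{2\Theta}\,e^{2\Lambda+2\Lambda^*(s)}\\
&\lesssim(\log n)^4\,s^{a_1}e^{\Theta}\,e^{2\Lambda}\lesssim(\log n)^4\,\Xi_r .
\end{align*}

Finally, $\mathcal C_\infty\subseteq\mathcal B(s)$ for $s=\bar r_1$. For this $s$,
\[
\tfrac12\Theta(s)+\Lambda^*(s)\le(A-a_1/2)\kappa\log n+C\le(\tfrac12-\tfrac14a_1)\log n+C .
\]
The second bound in Lemma \ref{lem:neg} therefore gives $\Pr(U\in\mathcal B(s))\lesssim\big((\log n)^2n^{-a_1/4}\big)^{3/a_1}$.
\end{proof}

\subsection{The Pilot Estimator}

For a finite measure $\mu$ and $e\in[0,1]$ let
\[
|\mu|_e=\sup_B\frac{|\mu(B)|}{\min(1,\operatorname{width}B)^e},
\]
where $B$ runs over bounded rectangles and the width is the length of the shortest side. Suppose $g$ is a product of univariate functions $g_j$ of bounded variation. Each $g_j$ is a mixture of indicators of intervals, so
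\begin{equation}\label{eq:BV}
|g\mu|_e\lesssim|\mu|_e\prod_j\big(\norm{g_j}_\infty+\operatorname{var}g_j\big).
\end{equation}
If $g$ is supported in a cube, only rectangles inside that cube are needed on the right. The aim of this subsection is the following estimate.

\begin{proposition}\label{prop:pilot}
$|\tilde\theta_n-\theta|_\eps=O_P\big((\log n)^Cn^{-1/2}\big)$.
\end{proposition}

\subsubsection{Construction}\label{sec:constr}

Put $H=2^{\lceil(\log n)^2\rceil}$ and $m=\lceil\log_2n\rceil$. Form $m+2$ disjoint blocks of $n'=\lfloor n/(m+2)\rfloor$ observations, with empirical measures $P^{(0)},\dots,P^{(m)}$ and $P'$. Let $\hat\gamma_j$ be the left endpoint of a cell $[in^{-2},(i+1)n^{-2})$, $i\in\mathbb Z$, that contains the largest number of the $j$-th coordinates of $X_1,\dots,X_n$. Define $\hat\omega_J$ like $\omega_J$, with $\hat\gamma$ in place of $\gamma$.

Let $r$ range over the vectors whose entries are powers of two in $[2^{-m},H^2]$. For a function $g$ on $B_r$ and $J\subseteq[d]$ define the seminorm
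\[
[g]_J=\sup\big\{|\E_U[g(U)\F W(U)]|:\norm W_{J^c}\le1\big\}.
\]
It is at most $\E_U|g(U)|$. By \eqref{eq:alg},
\begin{equation}\label{eq:semi}
[g\,\F Y]_J\le\norm Y\,[g]_J,\qquad[g\,\F Y]_J\le\norm Y_J\,[g]_\varnothing .
\end{equation}

For each plan put $\hat\phi_i^{(k)}=\F[\chi_iP^{(k)}]$, and form the sets \eqref{eq:cells} from $\hat\phi_i=\hat\phi_i^{(0)}$. To each index $i$ we associate the test function
\begin{equation}\label{eq:test}
b=\frac{b_r\one_{\mathcal C_i}}{\hat\phi_i}\sum_{k=0}^m\Pi_k,\qquad\Pi_k=\prod_{l=1}^k\Big(1-\frac{\hat\phi_i^{(l)}}{\hat\phi_i}\Big).
\end{equation}
For $v\in[-1,1]^d$ and $J\ne\varnothing$, let $\tilde Y_J$ minimise, up to $1/n$, the criterion
\begin{equation}\label{eq:crit}
\mathcal D(Y)=\max_b\ \frac{\big[b\,\F(\hat\omega_JP'-Y\ast P')\big]_J}{\norm b_2}\qquad\text{subject to }\norm Y_J\le2^{-d-1}.
\end{equation}
The maximum is over the non-zero test functions of all plans, and is zero if there are none. Since $\mathcal D$ is Lipschitz in $\F Y\in L^2(B_r)$, the choice can be made measurably from a fixed countable set. Put
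\[
\tilde c_{v,r}=\Phi(\tilde Y),\qquad\tilde c_v=\sum_rD_r\ast\tilde c_{v,r}.
\]
This estimates $c_v:=\prod_j(e^{\ii v_jx_j}-1)\,\nu$.

Finally, let $\mathcal A_0=[-1,1]$ and $\mathcal A_i=\{2^{i-1}<|x|\le2^i\}$ for $i\ge1$. For $k\in\{0,\dots,\log_2H\}^d$ put $v_j(k)=2^{-k_j}/\log n$, and define
\[
\tilde\theta_n=\sum_k\mathsf g_k\,\tilde c_{v(k)},\qquad\mathsf g_k(x)=\prod_j\frac{w_0(x_j)\one_{\mathcal A_{k_j}}(x_j)}{e^{\ii v_j(k)x_j}-1}.
\]
Only these vectors $v=v(k)$ are used. The number of pairs $(v,r)$ is at most $(\log n)^C$.

\subsubsection{Discarding the drift}

\begin{lemma}\label{lem:drift}
With probability tending to one, $|\hat\gamma-\gamma|\lesssim1/n$.
\end{lemma}

\begin{proof}
Let $P^j$ be the $j$-th marginal of $P$. The measure $(x-\gamma_j)P^j$ has a bounded density. If $x\nu_j$ is finite, this follows from the identity $(x-\gamma_j)P^j=(x\nu_j)\ast P^j$. In general, apply that identity to $\one_{|x|\le R}\nu_j$ and let $R\to\infty$. A cell at distance at least $1/n$ from $\gamma_j$ thus has probability $\lesssim1/n$. The probability that one of these cells contains at least $q=\lceil\log n\rceil$ observations is at most $nC^q/q!$, which tends to zero.

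On the other hand, $\nu_j(|x|>s)\le\beta\log(1/s)+C$ for $s\le1$ and some $\beta<1/2$. Under (c) this is \eqref{eq:mass}. Under (c$'$), take $V$ uniform on $[-1/s,1/s]$. Then \eqref{eq:basic} and Jensen's inequality give
\[
\nu(|x|>s)-C\le\E\log|\phi(V)|^{-1}\le\tfrac12\log\E|\phi(V)|^{-2}\le(\tfrac12-\eps_0)\log(1/s)+C .
\]
The jumps of size at most $s$ have expected absolute sum $\lesssim s$, so $P^j(|x-\gamma_j|\le Cs)\gtrsim s^\beta$. With $s=n^{-2}$, some cell has probability $\gtrsim n^{-2\beta}$. With probability tending to one it contains $\gtrsim n^{1-2\beta}\gg\log n$ observations.
\end{proof}

Consequently, replacing $\hat\omega_J$ by $\omega_J$ changes the criterion \eqref{eq:crit} by $O(1/n)$, uniformly in $Y$.

\subsubsection{Stochastic terms}

Let $\Omega_n$ be the event that all observations lie in $[-H,H]^d$. Then $\Pr(\Omega_n^c)\lesssim nH^{-p}\to0$. Put $\sigma_r=(\log n)^5(M_r/n)^{1/2}$.

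\begin{lemma}\label{lem:noise}
Let $\rmin\ge n^{-\kappa}$, let $b\in L^2(B_r)$ be deterministic, and let $P''$ be the empirical measure of one block. Suppose that $\omega=\omega_J$, or that $J=\varnothing$ and $\omega$ is a window. On $\Omega_n$, outside an event of probability at most $\exp(-(\log n)^4)$,
\[
\big[b\,\F(\omega(P''-P))\big]_J\lesssim\sigma_r\norm b_2 .
\]
\end{lemma}

\begin{proof}
Let $\norm b_2=1$ and $f=f_b$. Put
\[
Z(y)=\int\omega(x)f(x+y)\,(P''-P)(dx),\qquad\varsigma(y)^2=\int|\omega(x)f(x+y)|^2P(dx).
\]
The seminorm in question is the supremum of $|\int Z\,dW|$ over $\norm W_{J^c}\le1$. We claim that
\begin{equation}\label{eq:bern}
|Z(y)|\lesssim(\log n)^{5/2}n^{-1/2}\varsigma(y)+(\log n)^5/n\qquad\text{for all }y\in\R^d .
\end{equation}

In the coordinates $x_j/r_j$, the function $f$ is bounded by one, is Lipschitz, and has bounded $L^2$-norm. Hence $\{|f|>1/n\}$ can be covered by $n^C$ cubes of side $1/n$. Consider the set of those $y$ for which $|f(x+y)|>1/n$ at some $x\in[-H,H]^d$. In these coordinates it has a $1/n$-net of cardinality at most $\exp(C(\log n)^2)$. On the net, \eqref{eq:bern} follows from Bernstein's inequality and a union bound, with the stated probability. Passing to a nearest net point changes $Z$ and $\varsigma$ by $O(1/n)$. For all other $y$ we have $|Z(y)|\lesssim1/n+H^{-p}$ on $\Omega_n$. This proves the claim.

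By Lemma \ref{lem:diff}(a), $|\omega|^2P\lesssim|Y_J|\ast P$; for a window this is trivial. So \eqref{eq:alg} and \eqref{eq:var} give
\[
\int\varsigma^2\,d|W|\lesssim\int|f|^2\,d(|W|\ast|Y_J|\ast P)\lesssim M_r .
\]
Integrate \eqref{eq:bern} against $|W|$ and use $M_r\gtrsim1/n$.
\end{proof}

\subsubsection{The error at one scale}

\begin{lemma}\label{lem:scale}
With probability tending to one, for all $v$ and $r$,
\[
\sup_t\big|D_r\ast(\tilde c_{v,r}-c_v)((-\infty,t])\big|\lesssim(\log n)^Cn^{-1/2}\rmin^\eps .
\]
\end{lemma}

\begin{proof}
For large $n$, Lemma \ref{lem:diff}(a) gives $\norm{Y_J}_J\le2^{-d-1}$ and $c_v=\Phi(Y)$. Thus $c_v$ and $\tilde c_{v,r}$ both have $\norm\cdot_{[d]}$-norm at most one. The distribution function of $K_{r_j}-K_{2r_j}$ is bounded and has $L^1$-norm $\lesssim r_j$. The left side is therefore always $\lesssim\rmin$. This settles the case $\rmin<n^{-\kappa}$, because $\kappa(1-\eps)\ge1/2$.

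Let $\rmin\ge n^{-\kappa}$ and $E=\tilde Y_J-Y_J$, so that $\norm E_J\le1$. By \eqref{eq:Lip} and \eqref{eq:br} it suffices to bound $[b_r\F E]_J$ for each $J\ne\varnothing$.

\emph{Step 1: the good event.} We work on the intersection of $\Omega_n$, the event in Lemma \ref{lem:drift}, and the following events.
\begin{itemize}
\item The bound of Lemma \ref{lem:noise} holds for $P'$ and all test functions, with $\omega=\omega_J$ and with $\omega=1$. The test functions are independent of $P'$, and there are at most $\exp(C(\log n)^3)$ of them.
\item For the plan of Proposition \ref{prop:plan}, and all $i$ and $1\le k\le m$, the bound of Lemma \ref{lem:noise} holds for $P^{(k)}$, $\omega=\chi_i$ and the function $b^{(k)}=b_r\one_{\mathcal C_i}\Pi_{k-1}/\hat\phi_i$. This function is independent of $P^{(k)}$.
\item For the same plan, $|\hat\phi_i^{(k)}-\phi_i|\le\tau_i/4$ on $B_r$ for all $i$ and $0\le k\le m$.
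\end{itemize}
For the last item, apply Bernstein's inequality on a grid of mesh $1/(nH)$ in $B_r$, which has at most $\exp(C(\log n)^2)$ points. On $\Omega_n$, moving to the nearest grid point costs $O(1/n)$. The deviation is then $\lesssim(\log n)^{3/2}n^{-1/2}(\int\chi_i^2dP)^{1/2}+(\log n)^3/n$, which is $o(\tau_i)$ by \eqref{eq:tau}. By a union bound, all these events hold simultaneously for all $v$, $r$ and $J$ with probability tending to one.

\emph{Step 2: the fit.} Since $\omega_JP=Y_J\ast P$,
\[
\omega_JP'-Y_J\ast P'=\omega_J(P'-P)-Y_J\ast(P'-P).
\]
By \eqref{eq:semi} and Step 1, $\mathcal D(Y_J)\lesssim\sigma_r$; note that $1/n\lesssim\sigma_r$. Hence $\mathcal D(\tilde Y_J)\lesssim\sigma_r$ too, and $[b\,\F E\,\F P']_J\lesssim\sigma_r\norm b_2$ for every test function $b$. Moreover $[b\,\F E\,\F(P'-P)]_J\le[b\,\F(P'-P)]_\varnothing\lesssim\sigma_r\norm b_2$. Therefore
\begin{equation}\label{eq:fit}
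[b\,\phi\,\F E]_J\lesssim\sigma_r\norm b_2 .
\end{equation}

\emph{Step 3: inversion.} Let $b$ be the test function \eqref{eq:test} for the plan of Proposition \ref{prop:plan} and the index $i$. On $\mathcal C_i$ we have $|\Pi_k|\le2^{-k}$ and $|1-\phi_i/\hat\phi_i|\le1/4$. So $\norm b_2$ and $\sum_k\norm{b^{(k)}}_2$ are both $\lesssim\norm{\one_{\mathcal C_i}/\hat\phi_i}_2$. Telescoping the products $\Pi_k$ gives the identity
\[
b_r\one_{\mathcal C_i}=b\,\phi_i+\sum_{k=1}^mb^{(k)}\big(\hat\phi_i^{(k)}-\phi_i\big)+b_r\one_{\mathcal C_i}\Big(1-\frac{\phi_i}{\hat\phi_i}\Big)\Pi_m .
\]
Multiply by $\F E$ and take seminorms. For the first term use $\phi_i=\phi\,\F\m_i$, the first inequality in \eqref{eq:semi}, and \eqref{eq:fit}. For the sum use the second inequality in \eqref{eq:semi} and Step 1. The last term is $O(1/n)$. We obtain
\[
[b_r\one_{\mathcal C_i}\F E]_J\lesssim\sigma_r(1+\norm{\m_i})\norm{\one_{\mathcal C_i}/\hat\phi_i}_2+1/n\lesssim(\log n)^2\sigma_r\Xi_r^{1/2}+1/n .
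\]
The set $\mathcal C_\infty$ contributes at most $C\Pr(U\in\mathcal C_\infty)$. Summing over $i$, and using Propositions \ref{prop:var} and \ref{prop:plan}, we find
\[
[b_r\F E]_J\lesssim(\log n)^C\big(n^{-1/2}\rmin^\eps+n^{-3/4}\big).
\]
As $\rmin^\eps\ge n^{-1/4}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pilot}]
Let $B\subseteq[-H,H]^d$ be a rectangle whose shortest side has direction $j$ and length $\delta$. The distribution function in Lemma \ref{lem:scale} is bounded and has spectrum in $B_r$. By Bernstein's inequality for such functions, its $j$-th partial derivative is at most $1/r_j$ times its supremum. Hence
\[
|D_r\ast(\tilde c_{v,r}-c_v)(B)|\lesssim(\log n)^Cn^{-1/2}\,\bar r_j^{\,\eps}\min(1,\delta/r_j)\le(\log n)^Cn^{-1/2}\,\bar\delta^{\,\eps}.
\]
Next, $\sum_rD_r=\bigotimes_j(K_{2^{-m}}-K_{2H^2})$. For an interval $I\subseteq[-H,H]$ we have $|K_{2H^2}\ast\one_I|\lesssim1/H$ and $\int|K_{2^{-m}}\ast\one_I-\one_I|\,dx\lesssim1/n$. Since $\norm{c_v}_{[d]}\le1$, it follows that
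\[
\Big|\Big(\sum_rD_r\ast c_v-c_v\Big)(B)\Big|\lesssim\min(1/n,\delta)\le n^{-1/2}\,\bar\delta^{\,\eps}.
\]
Summing over $r$ gives $|(\tilde c_v-c_v)(B)|\lesssim(\log n)^Cn^{-1/2}\bar\delta^{\,\eps}$.

Each factor of $\mathsf g_k$ has supremum and variation $\lesssim\log n$, and $\sum_k\mathsf g_kc_{v(k)}=\one_{[-H,H]^d}\,\theta$. So \eqref{eq:BV} gives the assertion for the restriction of $\theta$ to $[-H,H]^d$. The rest of $\theta$ has mass $\lesssim H^{-p}\le1/n$ and bounded marginal densities, so its $|\cdot|_\eps$-norm is $\lesssim n^{-1/2}$.
\end{proof}

\subsection{Convergence of the Spectral Part}

With $\mu=\tilde\theta_n-\theta$, definition \eqref{eq:est} reads
\[
\hat\theta_n-\theta=(\check\theta_n-K_h\ast\theta)+(\mu-K_h\ast\mu).
\]
A rectangle and its translate by $y$ differ by at most $2d$ disjoint rectangles of width at most $|y|$. Hence $|\mu-K_h\ast\mu|_0\lesssim h^\eps|\mu|_\eps$. This is $o_P(n^{-1/2})$ by Proposition \ref{prop:pilot}, because $h^\eps(\log n)^C\to0$. It remains to study $\check\theta_n-K_h\ast\theta$.

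\subsubsection{Remainder term}

Let $\rho=Q_{l_n}\ast K_{h/4}\ast(P_n-P)$. By \eqref{eq:Ql}, $\F\rho=\phi_n/\phi-1$ on $[-2/h,2/h]^d$. Rectangles form a VC class, so $|\rho|_0=O_P(n^{-1/2}h^{-C})$. Integrating separately inside and outside the cube $[-2R,2R]^d$, we get
\[
\E\norm{K_{h/4}\ast(P_n-P)}\lesssim R^{d/2}(nh^d)^{-1/2}+R^{-p}.
\]
With $R=n^{1/(2d)}$ this gives $\norm\rho=O_P(n^{-c}h^{-C})$, which tends to zero since $1/h=n^{o(1)}$.

On the event $\norm\rho\le1/2$, the function $\phi_n$ has no zero in $[-2/h,2/h]^d$, and $\log\phi_n-\psi=\F[\log(\delta_0+\rho)]$ there. Therefore
\[
\check\theta_n-K_h\ast\theta=K_h\ast\big(w\log(\delta_0+\rho)\big).
\]
We have $|\log(\delta_0+\rho)-\rho|_0\le|\rho|_0\norm\rho=o_P(n^{-1/2})$, and $w_0$ has bounded variation. By \eqref{eq:BV}, the logarithm may be replaced by $\rho$. Thus, uniformly in $t\in[-\infty,\infty]^d$,
\begin{equation}\label{eq:lin}
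(\hat\theta_n-\theta)((-\infty,t])=\int g_{l_n,t}\,d(P_n-P)+o_P(n^{-1/2}),
\end{equation}
where
\[
g_{l,t}(x)=\big(K_{2^{-l}}\ast(w\,(Q_l\ast\delta_x))\big)((-\infty,t]).
\]
The function $g_{l,t}(x)$ is continuous in $t\in[-\infty,\infty]^d$. It does not change if $Q_l$ is replaced by a measure that agrees with it on $[-2^l-1,2^l+1]^d$.

\subsubsection{Tightness of the linear term}

\begin{lemma}\label{lem:incr}
For $l\ge1$ we have $\sup_t\norm{g_{l,t}-g_{l-1,t}}_{L^2(P)}\lesssim l^{d-1}2^{-\eps l}$.
\end{lemma}

\begin{proof}
By continuity we may take $t\in\R^d$. The kernel $K_{2^{-l}}-K_{2^{-l+1}}$ on $\R^d$ is a sum of $\lesssim l^{d-1}$ kernels of the form $D=D_r\otimes K^{\otimes J^c}$. Here $D_r$ acts on the variables in a non-empty set $J$, all $r_j\le1/2$, and $\rmin=2^{-l}$. Fix such a $D$ and put $q(x)=(D\ast Q_l\ast\delta_x)((-\infty,t])$. Comparing Fourier transforms and using Lemma \ref{lem:diff}(b), we see that $D$ contributes to $g_{l,t}(x)-g_{l-1,t}(x)$ the term
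\[
(-1)^d\int\sum_{I\subseteq[d]}\omega_I(x)\int q(x+y)\,Z_I(dy)\,\varpi(dv).
\]
We have $|\omega_I|^2P\lesssim|Y_I|\ast P$ and $\norm{\,|Z_I|\ast|Y_I|\,}_{[d]}\lesssim1$. By the Cauchy--Schwarz inequality, the squared $L^2(P)$-norm of this term is
\begin{equation}\label{eq:supW}
\lesssim\sup\Big\{\int|q|^2\,d(W\ast P):W\ge0,\ \norm W_{[d]}\le1\Big\}.
\end{equation}
By \eqref{eq:mJ} and \eqref{eq:br}, $q(x)=\int q'(x+y)q''(x+y)\,\m_J(dy)$. Here $q''$ is a bounded function of the variables outside $J$. The factor $q'$ is the function $f_b$ in the variables of $J$, with $b(u)=b_r(u)e^{-\ii u\cdot t}/\phi(u_J)$. Apply Proposition \ref{prop:var} to the sub-vector of $L$ indexed by $J$. It shows that \eqref{eq:supW} is $\lesssim M_r\Xi_r\lesssim2^{-2\eps l}$.
\end{proof}

We use the following inequality (Gin\'e and Guillou, 2001, Proposition 2.1). Let $\mathcal H$ be a pointwise measurable class of functions bounded by $F_0$. Suppose that its $L^2(\mathsf Q)$-covering numbers at radius $\delta F_0$ are at most $(C/\delta)^C$, for all probability measures $\mathsf Q$ and all $0<\delta<1$. If $\sup_{g\in\mathcal H}\int g^2dP\le\sigma^2\le F_0^2$, then $\mathbb G_n=\sqrt n(P_n-P)$ satisfies
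\begin{equation}\label{eq:GG}
\E\sup_{g\in\mathcal H}|\mathbb G_ng|\lesssim\sigma\sqrt{\log(CF_0/\sigma)}+n^{-1/2}F_0\log(CF_0/\sigma).
\end{equation}

By \eqref{eq:Ql}, $|g_{l,t}|\lesssim2^{Cl}$. There is also a probability measure $\tilde Q_l$, proportional to $|Q_l|\ast|K_{2^{-l}}|$, such that
\[
|g_{l,t}(x)-g_{l,t'}(x)|\lesssim2^{Cl}\int\big|\one_{(-\infty,t]}-\one_{(-\infty,t']}\big|(x+y)\,\tilde Q_l(dy).
\]
By Jensen's inequality, an $L^2(\mathsf Q\ast\tilde Q_l)$-cover of the VC class of orthants yields an $L^2(\mathsf Q)$-cover of $\{g_{l,t}\}_t$. So the classes $\{g_{l,t}\}_t$ and $\{g_{l,t}-g_{l-1,t}\}_t$ satisfy the entropy condition with $F_0=C2^{Cl}$. In particular $\{g_{l,t}\}_t$ is a Donsker class for each fixed $l$. Lemma \ref{lem:incr} and \eqref{eq:GG} give, for $l_0\le l_n$,
\begin{equation}\label{eq:chain}
\E\sup_t\big|\mathbb G_n(g_{l_n,t}-g_{l_0,t})\big|\lesssim\sum_{l>l_0}l^d2^{-\eps l}+2^{Cl_n}n^{-1/2}.
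\end{equation}
The right side tends to zero as first $n\to\infty$ and then $l_0\to\infty$. Hence $(\mathbb G_ng_{l_n,t})_t$ is asymptotically tight in $C([-\infty,\infty]^d)$.

By Lemma \ref{lem:incr}, $g_{l,t}$ converges in $L^2(P)$, uniformly in $t$, to a limit $g_t$. Thus $\mathbb G_n(g_{l_n,t}-g_t)\to0$ in probability for each $t$, and the central limit theorem identifies the finite-dimensional limits. Together with \eqref{eq:lin}, this shows that the distribution function of $\sqrt n(\hat\theta_n-\theta)$ converges in law in $C([-\infty,\infty]^d)$ to the $P$-Brownian bridge indexed by $(g_t)$. Moreover, \eqref{eq:chain} with $l_0=0$ and \eqref{eq:GG} for $\{g_{0,t}\}_t$ bound $\E\sup_t|\mathbb G_ng_{l_n,t}|$ by a constant that depends only on the laws of the coordinates.

\subsubsection{Identification of the limit}

The function $1/w_0$ is bounded and of bounded variation on $\{|x|\ge\zeta\}$. So there are signed measures $\lambda_t$ on $(-\infty,\infty]^d$ with $\sup_{t\in T_\zeta}\norm{\lambda_t}<\infty$ such that
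\begin{equation}\label{eq:parts}
\int_{O_t}\frac{\mu(dx)}{w(x)}=\int\mu((-\infty,y])\,\lambda_t(dy)
\end{equation}
for every finite measure $\mu$ with atomless marginals. The right side defines a bounded linear map from $C([-\infty,\infty]^d)$ to $\ell^\infty(T_\zeta)$. The continuous mapping theorem now shows that $\sqrt n(\hat N_n-N)$ converges in law to the $P$-Brownian bridge indexed by $\eta_t:=\int g_y\,\lambda_t(dy)\in L^2(P)$. The uniform $O_P$-bound follows from the same map and our convention on constants.

It remains to verify \eqref{eq:eta}. By \eqref{eq:Su} and \eqref{eq:Ql},
\[
\int g_{l,y}(x)e^{\ii u\cdot x}P(dx)=\big(K_{2^{-l}}\ast(w\,(Q_l\ast P\ast S_u))\big)((-\infty,y])=\big(K_{2^{-l}}\ast(wS_u)\big)((-\infty,y]).
\]
The $j$-th marginal of $|S_u|$ is absolutely continuous apart from an atom at zero, and $w$ vanishes on $\{x_j=0\}$. So $wS_u$ has atomless marginals. Letting $l\to\infty$ gives $\int g_ye^{\ii u\cdot x}dP=(wS_u)((-\infty,y])$. Integrating against $\lambda_t$ and using \eqref{eq:parts}, we obtain \eqref{eq:eta}. The proof of Theorem \ref{thm:main} is complete.\qed

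\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Again take $\Delta=1$. In \emph{Case I} some $\alpha_j\ge1/2$, say $\alpha_1$, and we put $a=(1/2,0,\dots,0)$. In \emph{Case II} we have $\sum_j\alpha_j\ge1$, and we put $a_j=\alpha_j/\sum_i\alpha_i$. Let $\lambda=1+\max_j\lambda_j$. Let $\Gamma$ be the product of the Gamma laws with shapes $a_j$ and rate $\lambda$, where shape zero means $\delta_0$.

For small $c_0>0$, the measure with density
\[
\alpha_jx^{-1}e^{-\lambda_jx}-c_0\one_{[1,2]}(x),\qquad x>0,
\]
dominates the L\'evy measure of the $j$-th factor of $\Gamma$. Place it on the $j$-th axis, sum over $j$, and call the result $\nu^\circ$. For every probability measure $\rho$ on $[1,2]^d$ with uniform marginals, $\nu^\circ+c_0\rho$ defines a driftless process in $\mathcal C$. Since $d\ge2$, its tail integral on $[1,2]^d$ is $c_0\rho(O_t)$. The law of its increments is the convolution of $\Gamma$, of the compound Poisson law generated by $c_0\rho$, and of a law that does not depend on $\rho$.

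For an interval $I$ let $u_I$ be the uniform density on $I$. Let $\beta_I$ equal $u_I$ on the left half of $I$ and $-u_I$ on the right half. Put $r=1/\lceil n^{1/4}\rceil$ and $I_k=[1+(k-1)r,1+kr]$ for $1\le k\le1/r$. Define
\begin{align*}
\text{Case I:}&&\rho_0&=u_{[1,2]}^{\otimes d},&\mu_k&=r\,\beta_{I_k}\otimes\beta_{[1,2]}^{\otimes(d-1)},\\
\text{Case II:}&&\rho_0&=r\sum_ku_{I_k}^{\otimes d},&\mu_k&=r\,\beta_{I_k}^{\otimes d}.
\end{align*}
Then $|\mu_k|\le\rho_0$, and the marginals of $\mu_k$ vanish. So for $0<\delta\le1$ the measures $\rho_k=\rho_0+\delta\mu_k$ are admissible. We use only those $k$ with $I_k\subseteq[3/2,2]$. At the centre $t$ of the support of $\mu_k$ we have $|\mu_k(O_t)|=2^{-d}r$, and $\mu_{k'}(O_t)=0$ for $k'\ne k$. The tail integrals belonging to $\rho_0$ and to the $\rho_k$ are therefore at mutual distance at least $c_02^{-d}\delta r$.

We claim that in both cases
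\begin{equation}\label{eq:chi}
\int\frac{(\mu_k\ast\Gamma)^2}{\rho_0\ast\Gamma}\,dx\lesssim r^2 .
\end{equation}
Let $g$ be the Gamma density with shape $a'\in(0,1]$ and rate $\lambda$, and let $I=I_k=[x_0,x_0+r]$. We always have $|\beta_I\ast g|\le u_I\ast g$, and $u_I\ast g\lesssim r^{a'-1}$. The function $g$ is decreasing and $|g'(y)|\lesssim(1+1/y)g(y)$. Hence, for $y\ge2r$,
\[
|\beta_I\ast g|(x_0+y)\lesssim r(1+1/y)g(y),\qquad(u_I\ast g)(x_0+y)\ge g(y).
\]
It follows that $\int(\beta_I\ast g)^2/(u_I\ast g)\lesssim r^{a'}$. In Case II we have $\rho_0\ge r\,u_I^{\otimes d}$, so the integral in \eqref{eq:chi} is $\lesssim r\prod_jr^{a_j}=r^2$.

In Case I, take $a'=1/2$. Since $x_0\in[3/2,2]$, we have $(u_{[1,2]}\ast g)(x_0+y)\ge\frac12g(y+\frac12)$ for $y>0$. Therefore
\[
\int\frac{(\beta_I\ast g)^2}{u_{[1,2]}\ast g}\,dx\lesssim1+r^2\int_{2r}^\infty\Big(1+\frac1y\Big)^2\frac{g(y)^2}{g(y+1/2)}\,dy\lesssim1 .
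\]
Each of the other coordinates contributes a factor one, and \eqref{eq:chi} follows.

Let $P_k$ be the law of an increment under $\rho_k$. For $i\ge1$ we have $\rho_k^{\ast i}-\rho_0^{\ast i}=\delta\mu_k\ast W_i$ with $0\le W_i\le i2^i\rho_0^{\ast(i-1)}$. By the Cauchy--Schwarz inequality and \eqref{eq:chi},
\[
\chi^2\big(\Gamma\ast\rho_k^{\ast i},\,\Gamma\ast\rho_0^{\ast i}\big)\lesssim i^24^i\delta^2r^2 .
\]
The $\chi^2$-divergence is jointly convex and does not increase under convolution. Averaging over the Poisson number $i$ of jumps gives $\chi^2(P_k,P_0)\lesssim\delta^2r^2$.

Choose $\delta r=c_1\sqrt{\log n/n}$, so that $\delta\le1$ for large $n$. The Kullback--Leibler divergence of $P_k^{\otimes n}$ from $P_0^{\otimes n}$ is then $\lesssim c_1^2\log n$, while there are $M\gtrsim n^{1/4}$ alternatives. For small $c_1$ it is at most $\frac1{10}\log M$. By Theorem 2.5 of Tsybakov (2009), this implies that every estimator, under one of the hypotheses, has an error of at least half the separation with probability bounded away from zero. The separation is of order $\sqrt{\log n/n}$, which proves the lower bound. The final assertion follows from it and Theorem \ref{thm:main}.\qed

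\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Belomestny, D. and Rei\ss, M. (2006). Spectral calibration of exponential L\'evy models. \emph{Finance Stoch.} 10, 449--474.
\item B\"ucher, A. and Vetter, M. (2013). Nonparametric inference on L\'evy measures and copulas. \emph{Ann. Statist.} 41, 1485--1515.
\item Buchmann, B. and Gr\"ubel, R. (2003). Decompounding: an estimation problem for Poisson random sums. \emph{Ann. Statist.} 31, 1054--1074.
\item Coca, A. J. (2018). Efficient nonparametric inference for discretely observed compound Poisson processes. \emph{Probab. Theory Related Fields} 170, 475--523.
\item Gin\'e, E. and Guillou, A. (2001). On consistency of kernel density estimators for randomly censored data: rates holding uniformly over adaptive intervals. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37, 503--522.
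\item Kallsen, J. and Tankov, P. (2006). Characterization of dependence of multidimensional L\'evy processes using L\'evy copulas. \emph{J. Multivariate Anal.} 97, 1551--1572.
\item Neumann, M. H. and Rei\ss, M. (2009). Nonparametric estimation for L\'evy processes from low-frequency observations. \emph{Bernoulli} 15, 223--248.
\item Nickl, R. and Rei\ss, M. (2012). A Donsker theorem for L\'evy measures. \emph{J. Funct. Anal.} 263, 3306--3332.
\item Nickl, R., Rei\ss, M., S\"ohl, J. and Trabs, M. (2016). High-frequency Donsker theorems for L\'evy measures. \emph{Probab. Theory Related Fields} 164, 61--108.
\item Palmes, C. (2014). Low frequency L\'evy copula estimation. arXiv:1409.8627.
\item Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2, 335--421.
\item Rosenbaum, M. and Tsybakov, A. B. (2010). Sparse recovery under matrix uncertainty. \emph{Ann. Statist.} 38, 2620--2651.
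\item Steffen, M. F. (2023). Estimating a multivariate L\'evy density based on discrete observations. arXiv:2305.14315.
\item Trabs, M. (2014). On infinitely divisible distributions with polynomially decaying characteristic functions. \emph{Statist. Probab. Lett.} 94, 56--62.
\item Trabs, M. (2015). Information bounds for inverse problems with application to deconvolution and L\'evy models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 1620--1650.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.
\end{list}

\end{document}
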